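\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal regularity for fractional mixed problems]
{Optimal regularity and a sharp Hopf lemma for fractional elliptic and parabolic problems with mixed boundary conditions}
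\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B50, 35B65, 35R11, 47G20}
\keywords{Fractional Laplacian, mixed boundary conditions, Zaremba problem, boundary regularity, Hopf lemma}

\begin{abstract}
We determine the boundary behavior of solutions to elliptic and parabolic problems for $(-\Delta)^s$ with a Dirichlet condition on one part of the exterior of the domain and the nonlocal Neumann condition on the other, when the interface between the two parts is transversal to the boundary. The optimal H\"older exponent depends on the angle $\theta$ that the Dirichlet set occupies outside the domain. It increases from $\max\{s-\frac12,0\}$ to $s$ as $\theta$ goes from $0$ to $\pi$, and it tends to the exponent $\frac12$ of the classical Zaremba problem as $s\to1$. We prove regularity with exactly this exponent, a matching Hopf lemma, and an expansion at the points where the condition changes. The main tool is a mean value formula for wedges.
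\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the exact size near the boundary, and the optimal regularity, of the solutions of the two mixed problems
\begin{equation}\label{prob}
\left\{\begin{aligned}
(-\Delta)^su&=f&&\text{in }\Omega,\\
u&=0&&\text{in }\Sigma_1,\\
\mathcal N_su&=0&&\text{in }\Sigma_2,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{probP}
\left\{\begin{aligned}
u_t+(-\Delta)^su&=0&&\text{in }\Omega\times(0,\infty),\\
u&=0&&\text{in }\Sigma_1\times(0,\infty),\\
\mathcal N_su&=0&&\text{in }\Sigma_2\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
We take $N\ge2$, $0<s<1$, a bounded domain $\Omega\subset\R^N$, $f\in L^\infty(\Omega)$ and $u_0\in L^2(\Omega)$. The sets $\Sigma_1,\Sigma_2$ are disjoint open subsets of $\R^N\setminus\overline\Omega$ that fill it up to a null set. Dropping the normalizing constant, the operators are
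\[
(-\Delta)^su(x)=\mathrm{p.v.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad
\mathcal N_su(x)=\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy.
\]
The second one is the nonlocal normal derivative of S.~Dipierro, X.~Ros-Oton and E.~Valdinoci \cite{DRV}. The problems describe a particle that moves by jumps, is killed if it lands in $\Sigma_1$, and is sent back to $\Omega$ if it lands in $\Sigma_2$.

When only one of the two conditions is present, boundary regularity is well understood. For the Dirichlet problem, X.~Ros-Oton and J.~Serra \cite{RS} proved that solutions are $C^s$ and that, for $f\gneq0$, they are comparable to $\delta^s$, where $\delta=\dist(\cdot,\partial\Omega)$. For the Neumann problem, H\"older continuity is due to A.~Audrito, J.-C.~Felipe-Navarro and X.~Ros-Oton \cite{AFR}. The optimal exponent, which is larger than $s$, was found by S.~Dipierro, X.~Ros-Oton, E.~Valdinoci and M.~Weidner \cite{DRVW}. Exact decay rates for the Neumann operator with a killing potential asymptotic to a multiple of $\delta^{-2s}$ along the whole boundary were obtained in \cite{CKSV}.

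These results do not apply at the points where the condition changes type. For $s=1$ this is the Zaremba problem. There E.~Shamir \cite{Sh} proved H\"older continuity of every order below $1/2$, and $\operatorname{Im}\sqrt{x_1+ix_2}$ shows that $1/2$ cannot be exceeded. H\"older estimates are also known for the spectral powers of the mixed Laplacian \cite{CCLO}, which are different operators with conditions on $\partial\Omega$ only.

Our starting point is the work of B.~Barrios and M.~Medina \cite{BM}. Let $\xi_0$ be the solution of \eqref{prob} with $f=1$. Extending results of J.~D\'avila \cite{D} and of J.~D\'avila and L.~Dupaigne \cite{DD}, they showed that for nonnegative data the solutions of \eqref{prob} and \eqref{probP} satisfy, respectively,
\begin{equation}\label{BM}
u\ge c\Big(\int_\Omega f\xi_0\Big)\xi_0,\qquad u(\cdot,t)\ge c(t)\Big(\int_\Omega u_0\xi_0\Big)\xi_0 .
\end{equation}
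As they explain, these inequalities take the place of a boundary regularity theory, which was missing. They do not say what $\xi_0$ looks like. Eigenvalue and semilinear versions of \eqref{prob} have been studied since \cite{LMPPS,ADV}, but to our knowledge the size of $\xi_0$ and the optimal regularity have remained unknown. We determine both. The exponent turns out to depend on the shape of $\Sigma_1$ outside $\Omega$, and not only on its trace on $\partial\Omega$.

We assume that the interface between $\Sigma_1$ and $\Sigma_2$ crosses $\partial\Omega$ transversally:
\begin{itemize}
\item[(H)] There are functions $g_0,g_1$ of class $C^{1,\alpha}$, $0<\alpha\le1$, in a neighborhood of $\partial\Omega$, such that in this neighborhood $\nabla g_0\ne0$ and
\[
\Omega=\{g_0>0\},\qquad \Sigma_1=\{g_0<0,\ g_1>0\},\qquad\Sigma_2=\{g_0<0,\ g_1<0\}.
\]
The \emph{junction} $\Gamma:=\partial\Omega\cap\{g_1=0\}$ is not empty, and $\nabla g_0,\nabla g_1$ are linearly independent on it.
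\end{itemize}
Nothing is required of the interface away from $\partial\Omega$. For $z\in\Gamma$ let $\theta_z\in(0,\pi)$ be the angle between $\nabla g_0(z)$ and $\nabla g_1(z)$, which is the opening of $\Sigma_1$ at $z$. In suitable orthonormal coordinates centered at $z$, which we call \emph{adapted}, the tangent cones of $\Omega,\Sigma_1,\Sigma_2$ are
\begin{equation}\label{model}
H=\{0<\omega<\pi\},\qquad\Sigma_1^\theta=\{-\theta<\omega<0\},\qquad\Sigma_2^\theta=\{-\pi<\omega<-\theta\},
\end{equation}
where $\theta=\theta_z$ and $(x_1,x_2)=\rho(\cos\omega,\sin\omega)$. Problem \eqref{prob} for these three sets, with $f=0$, is the \emph{model problem of angle $\theta$}. Our first result provides the exponent.

\begin{theorem}\label{main_exponent}
For every $\theta\in(0,\pi)$ the model problem has a nonnegative, nontrivial solution $U_\theta=\rho^{\gamma}\phi_\theta(\omega)$, where $\gamma=\gamma(s,\theta)$ is defined by the one-dimensional eigenvalue problem \eqref{defgamma}. The map $\theta\mapsto\gamma(s,\theta)$ is an increasing homeomorphism of $(0,\pi)$ onto $\big((s-\frac12)_+,s\big)$. For fixed $\theta$,
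\[
\lim_{s\to1}\gamma(s,\theta)=\frac12,\qquad\lim_{s\to0}\frac{\gamma(s,\theta)}{s}=\frac{3-\sqrt{9-8\theta/\pi}}{2}.
\]
\end{theorem}

Put $\gamma_z:=\gamma(s,\theta_z)$ and $\gamma_*:=\min_{z\in\Gamma}\gamma_z$. For $x\in\Omega$ let $x^*$ be any point of $\Gamma$ nearest to $x$, and define
\begin{equation}\label{Phi}
\Phi(x):=\dist(x,\Sigma_1)^s\,\dist(x,\Gamma)^{\gamma_{x^*}-s}.
\end{equation}
This function plays the role that $\delta^s$ has in the Dirichlet problem.

\begin{theorem}[Sharp Hopf lemma]\label{main_hopf}
Assume {\rm(H)}. There are $c,C>0$, depending on $N,s,\Omega,\Sigma_1$, such that
\[
c\,\Phi\le\xi_0\le C\,\Phi\quad\text{in }\Omega.
\]
More generally, if $f\ge0$, the solution of \eqref{prob} satisfies $c\big(\int_\Omega f\Phi\big)\Phi\le u\le C\|f\|_\infty\Phi$ in $\Omega$.
\end{theorem}

\begin{theorem}[Optimal regularity]\label{main_reg}
Assume {\rm(H)} and let $u$ solve \eqref{prob} with $f\in L^\infty(\Omega)$. Then
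\[
\|u\|_{C^{\gamma_*}(\overline\Omega)}\le C\|f\|_{\infty},
\]
with $C=C(N,s,\Omega,\Sigma_1)$, and more precisely
\begin{equation}\label{holder}
|u(x)-u(y)|\le C\|f\|_\infty|x-y|^{\gamma_{x^*}},\qquad x,y\in\Omega.
\end{equation}
For every $z\in\Gamma$ there is $\lambda\in\R$ such that, in adapted coordinates,
\begin{equation}\label{expansion}
u(x)=\lambda\,U_{\theta_z}(x_1,|x_2|)+o(|x|^{\gamma_z})\qquad\text{as }x\to0,\ x\in\Omega.
\end{equation}
The function $U_{\theta_z}$ is continuous in $\overline H$ and positive in $H$. If $f\gneq0$, then $\lambda>0$ at every $z\in\Gamma$, so that $u\notin C^\beta(\overline\Omega)$ for all $\beta>\gamma_*$.
\end{theorem}

\begin{theorem}\label{main_parabolic}
Assume {\rm(H)} and let $u$ solve \eqref{probP}. For every $t>0$,
\[
\|u(\cdot,t)/\Phi\|_{L^\infty(\Omega)}+\|u(\cdot,t)\|_{C^{\gamma_*}(\overline\Omega)}\le C(t)\int_\Omega|u_0|\Phi .
\]
If $u_0\ge0$, then also $u(\cdot,t)\ge c(t)\big(\int_\Omega u_0\Phi\big)\Phi$ in $\Omega$, with $c(t)>0$.
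\end{theorem}

For instance, if $\Omega=B_1$ and $\Sigma_1=\{x_N<\cos\theta\}\setminus\overline{B_1}$, then $\theta_z=\theta$ on all of $\Gamma$. So every number in $((s-\frac12)_+,s)$ is the exact H\"older exponent for a ball whose exterior is cut by a hyperplane. For $s>1/2$ solutions are always better than $C^{s-1/2}$, and no larger exponent works for all angles. For $s\le1/2$ no positive exponent works for all angles, and without transversality H\"older continuity can fail (Remark \ref{tangential}).

Since $U_\theta$ is not explicit and the angle varies along $\Gamma$, we do not use barriers. We show instead that truncating the Kelvin transform of $U_\theta$ by a multiple of $U_\theta$ gives a mean value formula for the model problem, with a positive measure (Lemma \ref{mvf}). In the curved problem the resulting mean of $\xi_0$ changes from one dyadic scale to the next by a summable relative error. This gives the upper and the lower bound at once, with no loss in the exponent. The argument needs only energy estimates for $U_\theta$, and it is the same at Dirichlet, Neumann and junction points. It combines two classical ideas: the truncation of the fundamental solution \cite{Si}, and the use of dual singular functions at corners \cite{KMR}. Homogeneous solutions of the pure Dirichlet problem in cones go back to \cite{BB}.

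Section 2 fixes the notion of solution and proves some local estimates. Theorem \ref{main_exponent} is proved in Section 3, Theorem \ref{main_hopf} in Section 4, Theorem \ref{main_reg} in Section 5 and Theorem \ref{main_parabolic} in Section 6. The proofs do not use \eqref{BM}.

The letters $c,C$ stand for positive constants whose value can vary, and $a\asymp b$ means $ca\le b\le Ca$. From now on (H) is in force and, after a dilation, $\diam\Omega\le1$.

\section{Functional setting and local estimates}

Let $\cO$ denote either $\Omega$, with its sets $\Sigma_1,\Sigma_2$, or the half-space $H$, with $\Sigma_i=\Sigma_i^\theta$ and $0\le\theta\le\pi$. The values $\theta=0$ and $\theta=\pi$ give the Neumann and the Dirichlet problem. We write $\delta=\dist(\cdot,\partial\cO)$ and
\[
Dv=v(x)-v(y),\qquad j(x,y)=|x-y|^{-N-2s},\qquad dj=j(x,y)\,dx\,dy,
\]
\[
Q_\cO=\R^{2N}\setminus(\R^N\setminus\cO)^2,\qquad\E_\cO(v,\varphi)=\frac12\iint_{Q_\cO}Dv\,D\varphi\,dj .
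\]
The \emph{energy of $v$ in a ball $B$} is $\iint_{Q_\cO\cap(B\times B)}|Dv|^2dj$.

\begin{definition}
A \emph{test function} is a compactly supported $\varphi\in L^2(\R^N)$ with $\varphi=0$ in $\Sigma_1$ and $\E_\cO(\varphi,\varphi)<\infty$. A \emph{free solution} with datum $f\in L^\infty(\cO)$ is a function $v\in L^2_{\rm loc}(\R^N)$, with finite energy in every ball and $\int|v|(1+|x|)^{-N-2s}dx<\infty$, such that
\[
\E_\cO(v,\varphi)=\int_\cO f\varphi\qquad\text{for every test function }\varphi.
\]
A \emph{solution} is a free solution that vanishes in $\Sigma_1$.
\end{definition}

Thus a solution minus a constant is a free solution. By truncation, it is enough to check the equation for bounded $\varphi$. Test functions supported in $\Sigma_2$ show that
\begin{equation}\label{T}
v(p)=Tv(p):=\frac1{\nu(p)}\int_\cO v(y)j(p,y)\,dy\quad\text{for a.e. }p\in\Sigma_2,\qquad\nu(p):=\int_\cO j(p,y)\,dy.
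\end{equation}
Inside $\cO$ we will use the Poisson formula for balls \cite{La} and the interior estimate \cite[Corollary 2.5]{RS}: if $B_r(x)\subset\cO$, then
\begin{equation}\label{interior}
r^s[v]_{C^s(B_{r/4}(x))}\le C\Big(\sup_{B_r(x)}|v|+r^{2s}\int_{|y-x|>r}|v(y)|j(x,y)\,dy+r^{2s}\|f\|_\infty\Big).
\end{equation}

As in \cite{BM}, let $E^s_{\Sigma_1}$ be the space of measurable $u$ with $u=0$ in $\Sigma_1$ and $\E_\Omega(u,u)<\infty$. We have $\E_\Omega(u,u)\ge\kappa_0\|u\|^2_{L^2(\Omega)}$ with $\kappa_0:=\inf_{x\in\Omega}\int_{\Sigma_1}j(x,y)\,dy>0$, and $\E_\Omega$ makes $E^s_{\Sigma_1}$ a Hilbert space. So \eqref{prob} has a unique weak solution $u=Gf\in E^s_{\Sigma_1}$ for each $f\in L^2(\Omega)$. Testing with $u_-$ and with $(\pm u-k)_+$ shows that $G$ preserves order and that $|Gf|\le\|f\|_\infty/\kappa_0$ in $\R^N$. For bounded $f$, therefore, $Gf$ is a solution in the above sense.

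The next lemma is of De Giorgi type. We eliminate the values in $\Sigma_2$ as in \cite{Ab,AFR} and truncate as in \cite{CCV}. All radii are taken at most $1$ when $\cO=\Omega$.

\begin{lemma}\label{local}
Let $0<\tau<2s$ and $z\in\partial\cO$. Let $v$ be a free solution with datum $f$ that vanishes in $\Sigma_1\cap B_{3r}(z)$ and satisfies
\begin{equation}\label{growth}
|v(x)|\le M\max\{1,|x-z|/r\}^\tau\ \text{ in }\cO\cup\Sigma_1,\qquad r^{2s}\|f\|_\infty\le M.
\end{equation}
Then, with constants independent of $v,z,r$ and $M$:
\begin{itemize}
\item[(a)] $|v(x)|\le CM\max\{1,|x-z|/r\}^\tau$ in $\R^N$;
\item[(b)] the energy of $v$ in $B_r(z)$ is at most $CM^2r^{N-2s}$;
\item[(c)] if $\sup_{\cO\cap B_r(z)}|v|\ge M/4$, then $\int_{\cO\cap B_{2r}(z)}|v|\ge cMr^N$.
\end{itemize}
\end{lemma}

\begin{proof}
We rescale to $z=0$ and $r=M=1$. The rescaled domains are uniformly Lipschitz. For $p\notin\overline\cO$ and $t>0$,
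\[
T\big(\one_{\{|\cdot-p|>t\}}\big)(p)\le C(\delta(p)/t)^{2s}.
\]
Indeed, $\nu(p)\ge c\,\delta(p)^{-2s}$ if $\delta(p)\le\diam\cO$, and otherwise the left side vanishes for $t>2\delta(p)$. With $e(t):=\min\{t^2,t^\tau\}$, integration in $t$ gives
\begin{equation}\label{moments}
T(|\cdot-p|^\tau)(p)\le C\delta(p)^\tau,\qquad T\big(e(|\cdot-p|)\big)(p)\le C\min\{\delta(p)^{2s},\delta(p)^\tau\}.
\end{equation}
Since $\delta(p)\le|p|$, (a) follows from \eqref{T}. For (b), take a cutoff function $\eta$ between $B_1$ and $B_2$, test with $v\eta^2$, and use (a) together with
$Dv\,D(v\eta^2)=|D(v\eta)|^2-v(x)v(y)|D\eta|^2$.

To prove (c), let $\psi=C_1(|x|^\tau-1)_+$, with $C_1$ so large that $\psi\ge|v|$ outside $B_2$. For $k>0$ the function $\varphi=(v-\psi-k)_+$ is a test function bounded by $C$, and $E_k:=\cO\cap\{\varphi>0\}\subset B_2$. For $x,y\in\cO$,
\begin{equation}\label{pointwise}
Dv\,D\varphi\ge|D\varphi|^2-|D\psi||D\varphi|\ge\tfrac12|D\varphi|^2-Ce(|x-y|)\big(\one_{E_k}(x)+\one_{E_k}(y)\big).
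\end{equation}
So the pairs in $\cO\times\cO$ contribute at least $\frac14\iint_{\cO\times\cO}|D\varphi|^2dj-C|E_k|$ to $\E_\cO(v,\varphi)$. The pairs with one point in $\Sigma_1$ contribute at least $-C|E_k|$, because $v>0$ in $E_k$ and $v=0$ in $\Sigma_1\cap B_3$. For $p\in\Sigma_2$, by \eqref{T} and \eqref{pointwise},
\begin{align*}
\int_\cO(v(x)-v(p))(\varphi(x)-\varphi(p))j(x,p)\,dx&=\frac12\iint_{\cO\times\cO}Dv\,D\varphi\,\frac{j(x,p)j(y,p)}{\nu(p)}\,dx\,dy\\
&\ge-C\int_{E_k}T\big(e(|x-\cdot|)\big)(p)\,j(x,p)\,dx.
\end{align*}
By \eqref{moments} and $\delta(p)\le|x-p|$ we have $T(e(|x-\cdot|))(p)\le C\min\{|x-p|^{2s},|x-p|^\tau\}$. We integrate in $p$, noting that $|x-p|\ge\delta(x)$, and add the three contributions. This gives
\[
\iint_{\cO\times\cO}|D\varphi|^2dj\le C\int_{E_k}(1+|\log\delta|)\le C|E_k|^{1-s/N}.
\]
The Sobolev inequality in $\cO$ yields $(l-k)^2|E_l|^{1-2s/N}\le C|E_k|^{1-s/N}$ for $l>k$. By the usual iteration, $|E_{1/8}|=0$ if $|E_{1/16}|$ is small enough. The same holds for $-v$. Hence $|v|\le1/8$ in $\cO\cap B_1$ whenever $\int_{\cO\cap B_2}|v|$ is small enough, which is (c).
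\end{proof}

We will use the following consequence. Let $v$ be a solution for which
\[
M_r:=\sup_{x\in\cO}\frac{|v(x)|}{\max\{1,|x-z|/r\}^\tau}
\]
is finite. Choose $R\ge r$ such that $\sup_{\cO\cap B_R(z)}|v|\ge M/4$, where $M:=M_r(R/r)^\tau$. Either $R^{2s}\|f\|_\infty>M$, or (c) applies with radius $R$. In both cases
\begin{equation}\label{supL1}
M_r\le C\Big(\frac rR\Big)^\tau\Big(R^{-N}\int_{\cO\cap B_{2R}(z)}|v|+R^{2s}\|f\|_\infty\Big).
\end{equation}

Now fix $f_0$ with $0\le f_0\le1$ and $f_0\not\equiv0$, and let $\xi=Gf_0$. Constants may depend on $f_0$; we will only need $f_0=1$ and the indicator function of one fixed ball. Define
\[
A(x,r):=r^{2s}\int_\Omega\frac{\xi(y)}{(r+|y-x|)^{N+2s}}\,dy.
\]
It is clear that
\begin{equation}\label{slow}
A(x,r)\asymp A(x',r')\qquad\text{if }r\asymp r'\text{ and }|x-x'|\le Cr.
\end{equation}

\begin{lemma}\label{carleson}
There is $\tau\in(0,2s)$ such that, for all $z\in\partial\Omega$ and $0<r\le1$,
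\begin{equation}\label{carl}
A(z,r)\ge cr^\tau,\qquad\xi(x)\le CA(z,r)\max\{1,|x-z|/r\}^\tau\ \text{ in }\R^N.
\end{equation}
Moreover $\xi(x)\asymp A(x,\delta(x))$ for $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $u=Gf$ with $f\ge0$ bounded, and let $x\in\Omega$. For $t<\delta(x)$ the Poisson formula in $B_t(x)$ gives $u(x)\ge c\,t^{2s}\int_{|y-x|>t}u(y)j(x,y)\,dy$. Averaging over $t\in(0,\delta(x))$ we get
\begin{equation}\label{weakH}
u(x)\ge c\,\delta(x)^{2s}\int_\Omega\frac{u(y)}{(\delta(x)+|y-x|)^{N+2s}}\,dy.
\end{equation}
In particular $\xi(x)\ge cA(x,\delta(x))$. The set $\Omega\cap B_r(z)$ contains a ball of radius $cr$ in which $\delta\ge cr$. Hence $a(r):=r^{-2s}A(z,r)$ satisfies
\[
a(r/2)-a(r)\ge cr^{-N-2s}\int_{\Omega\cap B_r(z)}\xi\ge c\,a(r).
\]
Iterating, we find $\tau\in(0,2s)$ such that $A(z,R)\le C(R/r)^\tau A(z,r)$ for $r\le R\le1$. The choice $R=1$ gives the first inequality in \eqref{carl}. For $v=\xi$, the last factor in \eqref{supL1} is then at most $CA(z,R)$, so $M_r\le CA(z,r)$. With Lemma \ref{local}(a) this is the second inequality. Taking in it $r=\delta(x)$ and $z$ nearest to $x$, we obtain $\xi(x)\le CA(x,\delta(x))$.
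\end{proof}

\section{Homogeneous solutions}

In this section we construct $U_\theta$ and study its degree. In any dimension, if $x=e^t\omega$ and $y=e^{t+h}\omega'$ with $\omega,\omega'\in\Sp^{N-1}$, then
\begin{equation}\label{polar}
dj=e^{(N-2s)(t+h/2)}J\,dt\,dh\,d\omega\,d\omega',\qquad J:=\big(4\sinh^2(h/2)+|\omega-\omega'|^2\big)^{-\frac{N+2s}2}.
\end{equation}
Note that $J$ is even in $h$.

We first take $N=2$ and identify the points of $\Sp^1$ with angles. For $0\le\beta<2s$ define the following functions of the angle $\sigma\in[-\pi,\pi]$ between $\omega$ and $\omega'$:
\[
k_\beta:=\int_\R\cosh\big((1-s+\beta)h\big)J\,dh,\qquad\ell_\beta:=k_\beta-k_0.
\]
Then $k_0\asymp|\sigma|^{-1-2s}$. The function $\ell_\beta$ belongs to $L^1(\Sp^1)$ and depends continuously on $\beta$ in that space. It increases strictly with $\beta$, and it tends to $+\infty$ pointwise as $\beta\to2s$. Let $I=(0,\pi)$, let $\cQ=(\Sp^1)^2\setminus(\Sp^1\setminus I)^2$, and put
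\[
b_\beta(\phi,\chi)=\iint_\cQ\phi(\omega)\chi(\omega')\,\ell_\beta,\qquad q_\beta(\phi,\chi)=\frac12\iint_\cQ D\phi\,D\chi\,k_0-b_\beta(\phi,\chi).
\]
We write $q_\beta(\phi)=q_\beta(\phi,\phi)$, and likewise for $b_\beta$. Let $X$ be the Hilbert space with norm $\|\phi\|_X^2=q_0(\phi)+\|\phi\|_{L^2(\Sp^1)}^2$. It contains $H^s(\Sp^1)$. Let $X_\theta$ be the subspace of the functions that vanish in $(-\theta,0)$.

\begin{lemma}\label{separation}
Let $0\le\beta<2s$, $\phi\in X$ and $U=\rho^\beta\phi(\omega)$.
\begin{itemize}
\item[(a)] In every dimension, the energy of $U$ in $B_1$ is at most $C(N,s)\|\phi\|^2_X$.
\item[(b)] Let $N=2$, and let $\varphi$ be bounded and compactly supported with $\E_H(\varphi,\varphi)<\infty$. Then $\hat\varphi(\omega):=\int_0^\infty\varphi(\rho\omega)\rho^{\beta+1-2s}d\rho$ belongs to $X$, and $\E_H(U,\varphi)=q_\beta(\phi,\hat\varphi)$.
\item[(c)] If $\phi\in X_\theta$ and $q_\beta(\phi,\cdot)=0$ on $X_\theta$, then $U$ solves the model problem in every dimension.
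\end{itemize}
\end{lemma}

\begin{proof}
Let $N=2$. For $t,h\le0$ we have $|DU|^2\le2|D\phi|^2+C\phi(\omega')^2\min\{1,h^2\}$. By \eqref{polar} and symmetry this gives (a).

For (b), set $n=\beta+2-2s$. The function $\hat\varphi$ is bounded. For $|h|\le1$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\hat\varphi(\omega)-e^{-nh}\hat\varphi(\omega')|^2&=\Big|\int_\R\big(\varphi(e^t\omega)-\varphi(e^{t+h}\omega')\big)e^{nt}dt\Big|^2\\
&\le C\int_\R|\varphi(e^t\omega)-\varphi(e^{t+h}\omega')|^2e^{(2-2s)t}dt.
\end{align*}
Multiply by $J$ and integrate over $|h|\le1$ and $\cQ$. Since $h^2J$ is integrable there and $\int_{-1}^1J\,dh\ge ck_0$, we obtain $\hat\varphi\in X$. Now restrict the integral defining $\E_H(U,\varphi)$ to $|\sigma|>\eps$. It becomes the absolutely convergent integral
\[
\iint_{Q_H\cap\{|\sigma|>\eps\}}\varphi(x)\,DU\,dj=\iint_{\cQ\cap\{|\sigma|>\eps\}}\hat\varphi(\omega)\big(\phi(\omega)k_0-\phi(\omega')k_\beta\big).
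\]
Symmetrizing and letting $\eps\to0$ we get (b), and hence (c) for $N=2$.

For $N\ge3$ write $x=(x',x'')\in\R^2\times\R^{N-2}$. The integral of $j(x,y)$ in $y''$ is a multiple of the two-dimensional kernel, and (a) follows. Given a bounded test function $\varphi$, let $\bar\varphi(x')=\int\varphi(x',x'')\,dx''$. For every $w\in\R^{N-2}$,
\[
|\bar\varphi(x')-\bar\varphi(y')|^2\le C\int|\varphi(x',x'')-\varphi(y',x''+w)|^2dx''.
\]
Integrating against $|(x'-y',w)|^{-N-2s}$ shows that $\bar\varphi$ is a test function in the plane. Finally $\E_H(U,\varphi)$ is a multiple of the two-dimensional quantity $\E_H(U,\bar\varphi)$, which is zero.
\end{proof}

Let $0<\theta\le\pi$. Since $k_0\ge c$, on $X_\theta$ the form $q_0$ controls $\int_I\phi^2$, and then also $\int_{\Sp^1}\phi^2$. The form $b_\beta$ is compact on $L^2(\Sp^1)$, being a norm limit of forms with bounded kernels. So, for $\beta>0$,
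\[
\Lambda(\beta,\theta):=\max_{\phi\in X_\theta\setminus\{0\}}\frac{b_\beta(\phi)}{q_0(\phi)}
\]
is attained at a nonnegative function. It is continuous and strictly increasing in $\beta$, and it goes from $0$ to $+\infty$. We define $\gamma=\gamma(s,\theta)\in(0,2s)$ by
\begin{equation}\label{defgamma}
\Lambda(\gamma,\theta)=1.
\end{equation}
Equivalently, $q_\beta\ge0$ on $X_\theta$ if and only if $\beta\le\gamma$. We fix a maximizer $\phi_\theta\ge0$ with $\|\phi_\theta\|_{L^1}=1$. Then $q_\gamma(\phi_\theta,\cdot)=0$ on $X_\theta$, so $U_\theta:=\rho^\gamma\phi_\theta$ solves the model problem.

The lower bound for $\gamma$ comes from an explicit solution. The degree $s-\frac12$ is known from the Dirichlet problem in a slit domain \cite{BJ}. What matters here is that the Neumann condition holds as well.

\begin{lemma}\label{slit}
Let $s>1/2$ and $\psi(\omega)=|\sin(\omega/2)|^{2s-1}\in H^s(\Sp^1)$. Then $q_{s-1/2}(\psi,\chi)=0$ for every bounded $\chi\in X$ that vanishes near $\omega=0$.
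\end{lemma}

\begin{proof}
Say that a function $W\ge0$ in $\R^2$ has property (P) if it is $s$-harmonic in $H$ and $W=TW$ in $\{x_2<0\}$. The function $|x_2|^{2s-1}$ has (P). Indeed, it is a multiple of the one-dimensional fundamental solution, and
\[
\int_0^\infty\frac{t^{2s-1}\,dt}{(1+t)^{1+2s}}=\int_0^\infty\frac{dt}{(1+t)^{1+2s}}.
\]
The Kelvin transform $W\mapsto|x|^{2s-2}W(\tilde x)$, $\tilde x=x/|x|^2$, preserves $s$-harmonicity \cite{La}. It also commutes with $T$. This follows by changing variables in \eqref{T}, since $|\tilde p-\tilde y|=|p-y|/(|p||y|)$ and $\nu(p)=c|p_2|^{-2s}$. Hence $|x_2|^{2s-1}|x|^{-2s}$ has (P). By Tonelli's theorem, so does
\begin{align*}
V(x)&:=\int_0^\infty\frac{t^{s-1/2}|x_2|^{2s-1}}{|x+te_1|^{2s}}\,dt\\
&=\rho^{s-1/2}|\sin\omega|^{2s-1}\int_\R\frac{\cosh(h/2)\,dh}{\big(4\sinh^2(h/2)+4\cos^2(\omega/2)\big)^s}=c\,\rho^{s-1/2}\psi(\omega).
\end{align*}
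Let $\varphi=\eta(\rho)\chi(\omega)$ with $0\lneq\eta\in C_c^\infty(0,\infty)$. Since $V$ is smooth near the support of $\varphi$, the integrals $\int_{|x-y|>\eps}\one_{Q_H}DV\,j\,dy$ are bounded there by $C(1+|x_2|^{1-2s})$. By (P) they tend to zero almost everywhere. Thus $\E_H(V,\varphi)=0$, and Lemma \ref{separation}(b) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_exponent}]
\emph{Step 1: Monotonicity and continuity in $(0,\pi]$.} The spaces $X_\theta$ decrease with $\theta$, so $\gamma$ is nondecreasing. For a.e.\ $\omega\in(-\pi,-\theta)$, the equation of a nonnegative maximizer $\phi$ reads $\phi(\omega)\int_Ik_0\,d\omega'=\int_I\phi(\omega')k_\gamma\,d\omega'$. The right side is positive, because $b_\gamma(\phi)>0$ forces $\phi\not\equiv0$ in $I$. If $\theta<\theta'$ had the same exponent, then $\phi_{\theta'}$ would be a maximizer for $\theta$ vanishing in $(-\theta',-\theta)$, which is impossible. So $\gamma$ is strictly increasing.

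For continuity it is enough that $\Lambda(\beta,\cdot)$ be continuous. If $\theta_n\uparrow\theta$, maximizers for $\theta_n$ with $q_0=1$ have a weak limit point in $X_\theta$. Hence $\lim\Lambda(\beta,\theta_n)\le\Lambda(\beta,\theta)$. If $\theta_n\downarrow\theta$ and $\phi\in X_\theta$, then $\phi\one_{(-\theta_n,-\theta)}\to0$ in $X$, since these arcs stay away from $I$. Hence $\lim\Lambda(\beta,\theta_n)\ge\Lambda(\beta,\theta)$. The reverse inequalities follow from monotonicity.

\medskip\noindent\emph{Step 2: $\gamma(s,\pi)=s$.} The function $(x_2)_+^s$ is $s$-harmonic in $H$. Also $X_\pi$ is the space of $H^s$ functions supported in $\overline I$, in which $C_c^\infty(I)$ is dense. By Lemma \ref{separation}(b), $\chi=(\sin\omega)_+^s$ satisfies $q_s(\chi,\cdot)=0$ on $X_\pi$. Therefore $b_\gamma(\phi_\pi,\chi)=q_0(\phi_\pi,\chi)=b_s(\phi_\pi,\chi)$, which forces $\gamma=s$.

\medskip\noindent\emph{Step 3: The limit $\theta\to0$.} Let $s\le1/2$ and $0<\beta<2s$. Then $q_\beta(1)<0$, and $1$ is a limit in $H^s(\Sp^1)$ of functions vanishing near $0$. Hence $\gamma(s,\theta)<\beta$ for small $\theta$.

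Let $s>1/2$ and let $\psi$ be as in Lemma \ref{slit}. Since $(\psi-\eps)_+\to\psi$ in $X$, the lemma gives $q_{s-1/2}(\psi)=0$. So for $\beta>s-\frac12$ and small $\eps$ we have $q_\beta((\psi-\eps)_+)<0$, and again $\gamma(s,\theta)<\beta$ for small $\theta$. On the other hand, for $\chi$ as in the lemma,
\[
q_{s-1/2}(\chi)=q_{s-1/2}(\chi)-q_{s-1/2}(\psi,\chi^2/\psi)=\frac12\iint_\cQ\psi(\omega)\psi(\omega')|D(\chi/\psi)|^2k_{s-1/2}\ge0.
\]
The restriction of $\phi_\theta$ to $I$ is in $H^s(I)\subset C(\overline I)$, and $\int_I\phi_\theta^2\,\omega^{-2s}d\omega<\infty$. So it vanishes at $0$, and we may take $\chi=\min\{(\phi_\theta-\eps)_+,1/\eps\}$. As $\eps\to0$ we get $q_{s-1/2}(\phi_\theta)\ge0=q_\gamma(\phi_\theta)$, that is, $\gamma\ge s-\frac12$. With Steps 1 and 2, this proves the statement on the range of $\gamma$.

\medskip\noindent\emph{Step 4: The limit $s\to1$.} Fix $\beta\in(\frac12,1)$ and $\chi\in C^\infty(\Sp^1)$. Then $q_\beta(\chi)$ is the integral over $\cQ\times\R$ of $J$ times
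\begin{multline*}
\tfrac12|D\chi|^2\cosh((1-s)h)-\chi(\omega)\chi(\omega')\big(\cosh((1-s+\beta)h)-\cosh((1-s)h)\big)\\
=\tfrac12\chi'(\omega)^2\sigma^2-\tfrac12\beta(\beta+2-2s)\chi(\omega)^2h^2+O(|\sigma|^3+|h|^3),
\end{multline*}
the expansion being valid near $(h,\sigma)=0$. On any small disc centered at that point, the integrals of $(1-s)\sigma^2J$ and $(1-s)h^2J$ tend to $\pi/2$. The complement of the disc gives a bounded contribution to $q_\beta(\chi)$. By dominated convergence in $\omega$,
\[
(1-s)q_\beta(\chi)\to\frac\pi4\int_0^\pi(\chi'^2-\beta^2\chi^2)\,d\omega.
\]
The first eigenvalue of $-\chi''$ with $\chi(0)=\chi'(\pi)=0$ is $1/4$. So the limit is negative for some smooth $\chi$ vanishing in $(-\theta,0)$. Thus $s-\frac12<\gamma(s,\theta)<\beta$ for $s$ near $1$.

\medskip\noindent\emph{Step 5: The limit $s\to0$.} Let $\beta=\lambda s$ with $0<\lambda<2$, and let $n=2/(2-\lambda)$. For $|h|>1$ we have $J=e^{-(1+s)|h|}(1+O(e^{-|h|}))$. It follows that
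\[
1-Cs\le2sk_0\le1+Cs|\sigma|^{-1-2s},\qquad2s\ell_\beta\to n-1\ \text{ in }L^1(\Sp^1).
\]
Consider the quotient $(n-1)\iint_\cQ\chi(\omega)\chi(\omega')\big/\frac12\iint_\cQ|D\chi|^2$ on the $L^2$ functions that vanish in $(-\theta,0)$. Averaging $\chi$ over $I$ and over $(-\pi,-\theta)$ preserves the numerator and does not increase the denominator. So the maximum is attained at a step function, with values $1$ and $y$ on these arcs, and by the above estimates it is the limit of $\Lambda(\lambda s,\theta)$. For such a function the denominator minus the numerator equals $\pi[(2-n)\pi+(\pi-\theta)(y^2-2ny)]$. The minimum of this in $y$ has the sign of $(2-n)\pi-n^2(\pi-\theta)$, which is the sign of $\lambda^2-3\lambda+2\theta/\pi$. Hence $\gamma/s$ tends to the root of this polynomial in $(0,2)$.
\end{proof}

For $\theta=0$ we set $U_0=1$ and $\gamma=0$. Let $\theta_*=\min_\Gamma\theta_z$. For $\theta\in[\theta_*,\pi]$ and $L>0$,
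\[
c\|\phi_\theta\|_X^2\le q_0(\phi_\theta)=b_\gamma(\phi_\theta)\le b_s(\phi_\theta)\le\|(\ell_s-L)_+\|_{L^1}\|\phi_\theta\|^2_{L^2}+L.
\]
Taking $L$ large gives $\|\phi_\theta\|_X\le C$. Consequently, uniformly for $\theta\in\{0\}\cup[\theta_*,\pi]$,
\begin{equation}\label{Ubounds}
\|U_\theta\|_{L^1(\Sp^{N-1})}\ge c,\qquad\|U_\theta\|_{L^2(\Sp^{N-1})}\le C,\qquad\text{the energy of $U_\theta$ in $B_3$ is at most }C.
\end{equation}

\section{Elliptic Hopf lemma}

The proof of Theorem \ref{main_hopf} rests on the following mean value formula. Fix $\theta\in\{0\}\cup[\theta_*,\pi]$, write $U=U_\theta$, and let $\gamma\in[0,s]$ be its degree. Set
\[
b=\frac{N-2s}2+\gamma,\qquad\zeta(x)=\min\{1,|x|^{-2b}\}-\min\{2^{-2b},|x|^{-2b}\}.
\]
The exponent is chosen so that $|x|^{-2b}U$ is the Kelvin transform of $U$. The function $\zeta$ is nonnegative, Lipschitz and supported in $\overline{B_2}$, so $U\zeta$ is a test function for the model problem. For $0<\tau<2s$ let
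\[
\|v\|_{(\tau)}:=\operatorname*{ess\,sup}_{R>0}\,(1+R)^{-\tau}\|v(R\,\cdot)\|_{L^2(\Sp^{N-1})}.
\]

\begin{lemma}[Mean value formula]\label{mvf}
There is an absolutely continuous measure $\mu\ge0$ on $\R^N$ such that
\begin{equation}\label{mu}
\int|v|\,d\mu\le C_\tau\|v\|_{(\tau)},\qquad d\mu\ge c(1+|x|)^{-N-2s}dx\ \text{ in }H,
\end{equation}
uniformly in $\theta$, and with the following property. Define
\[
m(v,r):=r^{-\gamma}\int v(rx)\,d\mu(x).
\]
If $\|v\|_{(\tau)}<\infty$, $v$ has finite energy in $B_3$, and $v=0$ in $\Sigma_1^\theta\cap B_3$, then
\begin{equation}\label{mean}
m(v,1)-m(v,2)=\E_H(v,U\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Since $v\zeta$ is a test function, $\E_H(U,v\zeta)=0$. Subtracting this quantity,
\begin{align*}
\E_H(v,U\zeta)&=\frac12\iint_{Q_H}\big(v(x)U(y)-v(y)U(x)\big)D\zeta\,dj\\
&=\lim_{\eps\to0}\iint_{Q_H\cap\{|\omega-\omega'|>\eps\}}v(x)U(y)\,D\zeta\,dj,
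\end{align*}
in the coordinates of \eqref{polar}. The last integral converges absolutely, because $j\le C_\eps(|x|+|y|)^{-N-2s}$ in its domain. Let
\[
Z(t):=e^{bt}\zeta(e^t\omega)=e^{-b|t|}-2^{-b}e^{-b|t-\log2|}.
\]
The integrand equals $v(e^t\omega)U(\omega')e^{(b-\gamma)t}\big(e^{bh}Z(t)-Z(t+h)\big)J$. The condition $(x,y)\in Q_H$ involves only $\omega$ and $\omega'$, and $J$ is even in $h$. So we may integrate over $h>0$ only, after replacing the bracket by $2\cosh(bh)Z(t)-Z(t+h)-Z(t-h)$. For $h>0$ we have the identity
\[
2\cosh(bh)e^{-b|t|}-e^{-b|t+h|}-e^{-b|t-h|}=2\sinh\big(b(h-|t|)_+\big)=:S(t,h)\ge0.
\]
Thus the new bracket is $S(t,h)-2^{-b}S(t-\log2,h)$. Define
\[
d\mu:=e^{(N-2s)t/2}\Big(\int_{\Sp^{N-1}}\one_{Q_H}(\omega,\omega')\,U(\omega')\int_0^\infty S(t,h)J\,dh\,d\omega'\Big)dt\,d\omega.
\]
Recall that $b-\gamma=(N-2s)/2$. Once \eqref{mu} is known, dominated convergence as $\eps\to0$ and a shift of $t$ by $\log2$ in the second term give \eqref{mean}.

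To prove \eqref{mu}, let $n=(N+2s)/2$, so that $n-b=2s-\gamma\ge s$. The integral $\int J\,d\omega'$ is at most $Ch^{-1-2s}$ for $h\le1$ and at most $Ce^{-nh}$ for $h\ge1$. Hence
\[
e^{(N-2s)t/2}\int_{\Sp^{N-1}}\int_0^\infty S(t,h)J\,dh\,d\omega'\le C(1+|t|^{-s})\min\{e^{Nt},e^{-2st}\}.
\]
Schur's test on the sphere and \eqref{Ubounds} give the first inequality. If $\omega\in H$, then $(\omega,\omega')\in Q_H$ for every $\omega'$. Since $J\ge ce^{-nh}$, \eqref{Ubounds} gives $d\mu\ge c\min\{e^{Nt},e^{-2st}\}\,dt\,d\omega$ in $H$. This is the second inequality.
\end{proof}

To use the formula in $\Omega$ we straighten the three sets. We extend the notation $\theta_z,\gamma_z$ to all of $\partial\Omega$ by
\[
(\theta_z,\gamma_z)=(\pi,s)\ \text{ if }g_1(z)>0,\qquad(\theta_z,\gamma_z)=(0,0)\ \text{ if }g_1(z)<0.
\]
Let $R_z=c_0$ for $z\in\Gamma$, and $R_z=c_0\dist(z,\Gamma)$ otherwise. If $c_0\le1/30$ is small enough, then for each $z\in\partial\Omega$ there are orthonormal coordinates centered at $z$, adapted if $z\in\Gamma$, and a diffeomorphism $\Psi_z$ of $\R^N$, such that
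\begin{equation}\label{Psi}
\begin{gathered}
\Psi_z(0)=z,\qquad|\nabla\Psi_z(x)-\mathrm{Id}|\le\min\{\tfrac12,C|x|^\alpha\},\\
\text{in $B_{30R_z}$, the preimages of $\Omega,\Sigma_1,\Sigma_2$ under $\Psi_z$ are $H,\Sigma_1^{\theta_z},\Sigma_2^{\theta_z}$.}
\end{gathered}
\end{equation}
Indeed, for $z\in\Gamma$ define $F=(F_1,F_2,x_3,\dots,x_N)$ by
\[
F_2=g_0/|\nabla g_0(z)|,\qquad F_1\sin\theta_z+F_2\cos\theta_z=g_1/|\nabla g_1(z)|.
\]
Then $|\nabla F-\mathrm{Id}|\le C|x|^\alpha$. Cut off $F(x)-x$ at a small fixed scale, and let $\Psi_z$ be the inverse of the resulting map. For $z\notin\Gamma$ do the same with $F_1=x_1$. In this case transversality gives $|g_1(z)|\ge c\dist(z,\Gamma)$, so $g_1$ does not change sign in $B_{45R_z}(z)$. Note that $\Sigma_1\cap B_{15R_z}(z)=\emptyset$ when $\theta_z=0$.

\begin{lemma}\label{flatten}
Let $z\in\partial\Omega$, $r\le R_z$, $0<\tau<2s$ and $\eps=\frac12\min\{\alpha,2s-\tau\}$. Let $u$ be a free solution in $\Omega$ with datum $f$ that vanishes in $\Sigma_1\cap B_{15R_z}(z)$ and satisfies \eqref{growth}. Then $v(x)=u(\Psi_z(rx))$ vanishes in $\Sigma_1^{\theta_z}\cap B_3$, satisfies $|v|\le CM(1+|x|)^\tau$, and has energy at most $CM^2$ in $B_3$. Moreover
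\[
|\E_H(v,\varphi)|\le C\big((r/R_z)^\eps M+r^{2s}\|f\|_\infty\big)\big(\E_H(\varphi,\varphi)^{1/2}+\|\varphi\|_{L^2}\big)
\]
for every test function $\varphi$ of the model problem of angle $\theta_z$ that is supported in $\overline{B_2}$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{Psi} and from Lemma \ref{local} with radius $5r$. Transporting $\varphi$ by $\Psi_z(r\,\cdot)$ gives a test function for $\Omega$. A change of variables in the equation yields
\[
\Big|\iint_{\R^{2N}}a\,Dv\,D\varphi\,dj\Big|\le Cr^{2s}\|f\|_\infty\|\varphi\|_{L^2},
\]
where, with $\Psi=\Psi_z$,
\[
a(x,y)=\one_{Q_\Omega}(\Psi(rx),\Psi(ry))\det\nabla\Psi(rx)\det\nabla\Psi(ry)\Big(\frac{r|x-y|}{|\Psi(rx)-\Psi(ry)|}\Big)^{N+2s}.
\]
In $B_3\times B_3$ we have $|a-\one_{Q_H}|\le Cr^\alpha\one_{Q_H}$, and there we use the Cauchy--Schwarz inequality. For $|x|\le2$ and $|y|\ge3$ we have $|a-\one_{Q_H}|\le C(r|y|/R_z)^\eps$. This follows from \eqref{Psi} if $r|y|<30R_z$, and from the boundedness of $a$ otherwise. Since $\tau+\eps<2s$, these pairs and their mirror images produce an error of at most $C(r/R_z)^\eps M\|\varphi\|_{L^1}$. For all other pairs $D\varphi=0$.
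\end{proof}

We can now identify the averages $A$ of the function $\xi=Gf_0$ introduced in Section 2.

\begin{prop}\label{rate}
Uniformly for $z\in\partial\Omega$ and $0<r\le R_z$,
\[
A(z,r)\asymp(r/R_z)^{\gamma_z}A(z,R_z).
\]
In particular $A(z,r)\asymp r^{\gamma_z}$ for $z\in\Gamma$ and $0<r\le1$.
\end{prop}

\begin{proof}
Let $m(r)=m(\xi\circ\Psi_z,r)$, computed with the angle $\theta_z$. We claim that
\begin{equation}\label{mA}
m(r)\asymp r^{-\gamma_z}A(z,r)\qquad\text{for }r\le2R_z.
\end{equation}
The upper bound follows from \eqref{mu} and \eqref{carl}. For $x\in B_{1/2}(e_2)$, the point $\Psi_z(rx)\in\Omega$ is at distance comparable to $r$ from both $z$ and $\partial\Omega$. So $\xi(\Psi_z(rx))\ge cA(z,r)$, by Lemma \ref{carleson} and \eqref{slow}. Since $\xi\ge0$ and $\mu\ge0$, the lower bound follows from \eqref{mu}.

Let $r\le R_z$. By \eqref{carl}, Lemma \ref{flatten} applies to $\xi$ with $M=CA(z,r)$, and $r^{2s}\le Cr^{2s-\tau}A(z,r)$. We take $\varphi=U_{\theta_z}\zeta$ and use \eqref{Ubounds}, \eqref{mean} and \eqref{mA}. This gives
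\[
|m(r)-m(2r)|\le C(r/R_z)^\eps\,r^{-\gamma_z}A(z,r)\le C(r/R_z)^\eps\min\{m(r),m(2r)\}.
\]
Hence $|\log m(r)-\log m(2r)|\le C(r/R_z)^\eps$. Summing over dyadic scales we get $m(r)\asymp m(R_z)$, which by \eqref{mA} is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_hopf}]
We first show that $\xi\asymp\Phi$. Let $x\in\Omega$, $d=\dist(x,\Gamma)$ and $d_1=\dist(x,\Sigma_1)$, so that $\delta(x)\le d_1\le d$. If $\delta(x)\ge c_0d/2$, then Lemma \ref{carleson}, \eqref{slow} and Proposition \ref{rate} give
\[
\xi(x)\asymp A(x^*,d)\asymp d^{\gamma_{x^*}}\asymp\Phi(x).
\]
Otherwise let $z\in\partial\Omega$ be nearest to $x$. Then $z\notin\Gamma$ and
\begin{equation}\label{near}
\delta(x)\le R_z\asymp d,\qquad A(z,R_z)\asymp A(x^*,d)\asymp d^{\gamma_{x^*}}.
\end{equation}
Hence $\xi(x)\asymp A(z,\delta(x))\asymp(\delta(x)/d)^{\gamma_z}d^{\gamma_{x^*}}$. If $\theta_z=\pi$, then $\gamma_z=s$ and $d_1=\delta(x)$. If $\theta_z=0$, then $\gamma_z=0$ and $d_1\asymp d$. In both cases $\xi(x)\asymp\Phi(x)$.

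The choice $f_0=1$ gives $\xi_0\asymp\Phi$, and therefore $|Gf|\le C\|f\|_\infty\Phi$. For the lower bound we follow an argument of \cite{BC}. Fix a ball $B$ compactly contained in $\Omega$ and let $w=G\one_B$, so that $w\asymp\Phi$. If $f\ge0$ and $u=Gf$, then \eqref{weakH} and the symmetry of $G$ give $u\ge c\int_Bu=c\int_\Omega fw$ in $B$. So $u\ge\lambda w$ in $B$, with $\lambda=c'\int_\Omega fw$. Then $\varphi=(\lambda w-u)_+$ vanishes in $B$, and
\[
\E_\Omega(\varphi,\varphi)\le\E_\Omega(\lambda w-u,\varphi)=-\int_\Omega f\varphi\le0.
\]
Therefore $u\ge\lambda w$ everywhere.
\end{proof}

\begin{remark}\label{tangential}
Transversality cannot simply be dropped. Let $\Omega=B_1$ and $\Sigma_1=\{1<|x|<1+(x_N)_+^2\}$. Testing with the positive part of a difference shows that $\xi_0$ decreases when $\Sigma_1$ grows. For small $\eps>0$, both the sets
\[
\{1<|x|<1+(x_N)_+^2-\eps\}\subset\Sigma_1\subset\{1<|x|<1+(x_N)_+^2+\eps x_N\}
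\]
satisfy (H). The smaller ones show that $\xi_0$ tends to zero on the open upper hemisphere. The larger one has angle $\arctan\eps$ along the equator. So $\xi_0((1-t)z)\ge c_\eps t^{\gamma(s,\arctan\eps)}$ for $z$ on the equator and small $t$. By Theorem \ref{main_exponent}, $\xi_0\notin C^\beta(\overline\Omega)$ for all $\beta>(s-\frac12)_+$. In particular $\xi_0$ is not H\"older continuous if $s\le1/2$.
\end{remark}

\section{Elliptic regularity}

Theorem \ref{main_reg} requires two Liouville theorems. The first one concerns the junction, and it is another consequence of the mean value formula.

\begin{lemma}\label{liouville}
Let $\theta\in[\theta_*,\pi]$ and $\gamma=\gamma(s,\theta)$. Every solution $v$ of the model problem with $|v|\le C(1+|x|)^\gamma$ is a multiple of $U=U_\theta$.
\end{lemma}

\begin{proof}
Choose $\lambda$ such that $w=v-\lambda U$ has $m(w,1)=0$. For $k\ge0$ the functions $w_k=2^{-k\gamma}w(2^k\cdot)$ are solutions, all dominated by $C((1+|x|)^\gamma+U)$. By \eqref{mean}, $\int w_k\,d\mu=0$ for every $k$.

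Let $F(t)=\sqrt{\eps^2+t^2}$, and let $\varphi\ge0$ be a bounded test function. Testing the equation of $w_k$ with $F'(w_k)\varphi$ gives
\[
\iint_{Q_H}\varphi(x)\big[F(w_k(y))-F(w_k(x))-F'(w_k(x))(w_k(y)-w_k(x))\big]dj=-\E_H(F(w_k),\varphi).
\]
The bracket is nonnegative. We let $\eps\to0$, using Fatou's lemma on the left and dominated convergence on the right. Then we take $\varphi=\min\{U\zeta,L\}$ and let $L\to\infty$. With $a_k:=\int|w_k|\,d\mu$, formula \eqref{mean} yields
\[
a_{k+1}-a_k\ge\iint_{Q_H}(U\zeta)(x)\big[|w_k(y)|-w_k(y)\sgn w_k(x)\big]dj.
\]
Depending on $x$, the bracket is $2(w_k)_-(y)$, $2(w_k)_+(y)$ or $|w_k(y)|$. Therefore
\[
a_{k+1}-a_k\ge c\min_\pm\int_H\frac{(w_k)_\pm(y)}{(1+|y|)^{N+2s}}\,dy.
\]
So $a_k$ is nondecreasing. It is also bounded, and hence the right side tends to zero. Changing the sign of $w$ if necessary, $(w_k)_+\to0$ a.e.\ in $H$ along a subsequence. Since $(w_k)_+\le T((w_k)_+)$ in $\Sigma_2^\theta$, dominated convergence gives the same in $\R^N$. Thus $a_k=2\int(w_k)_+\,d\mu\to0$ along the subsequence, and so $a_0=0$. By \eqref{mu} and \eqref{T}, $w=0$.
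\end{proof}

The second one concerns the Neumann problem. Much more is proved in \cite{DRVW}, where the Mellin transform was introduced for this purpose. We include a short proof of what we need in our class of solutions.

\begin{lemma}\label{liouvilleN}
Let $0<\beta<s$. Every solution $v$ of the model problem of angle $0$ with $|v|\le C(1+|x|)^\beta$ is constant.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to one variable.} Let $h\in\R^N$ with $h_2=0$, and let $w=v(\cdot+h)-v$. Compare $v(x)$ and $v(x+h)$ with the mean of $v$ over $H\cap B_{|h|}(x)$. By Lemma \ref{local}(b) this gives
\[
\int_{H\cap B_{2R}}w^2\le C|h|^{2s}R^{N-2s+2\beta}\qquad\text{for }R\ge1+|h|.
\]
By \eqref{supL1}, $\sup_{H\cap B_r}|w|\le C|h|^sr^{\beta-s}\to0$ as $r\to\infty$. So $v$ depends only on $x_2$ in $H$, and by \eqref{T} in all of $\R^N$.

\medskip\noindent\emph{Step 2: A convolution equation.} Write the one-dimensional Poisson formula in $(\eps,R)$, and let $\eps\to0$ and $R\to\infty$. The contribution of $(R,\infty)$ is $O(R^{\beta-s})$. Together with \eqref{T}, this gives for $x>0$
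\[
v(x)=\frac{\sin\pi s}\pi\int_0^\infty\frac{v(-xt)}{t^s(1+t)}\,dt,\qquad v(-x)=2s\int_0^\infty\frac{v(xt)}{(1+t)^{1+2s}}\,dt.
\]
Hence $F(t)=e^{-(s-1/2)t}v(e^t)$ satisfies $F(t)=\int_\R F(t+h)K(h)\,dh$ with a kernel $K\ge0$. Two Beta integrals show that, for $|\operatorname{Re}\kappa|<\frac12$,
\[
\hat K(\kappa):=\int_\R e^{\kappa h}K(h)\,dh=\frac{\sin\pi s}{\cos\pi\kappa}\cdot\frac{\mathbf\Gamma(s+\frac12+\kappa)\,\mathbf\Gamma(s+\frac12-\kappa)}{\mathbf\Gamma(2s)},
\]
where $\mathbf\Gamma$ is Euler's function. There are $0<a<a'<\frac12$ such that $e^{-a|t|}F\in L^2$ and $e^{a'|h|}K\in L^1$. Under these two conditions, \cite[Theorem 146]{Ti} states that $F$ is a linear combination of the functions $t^pe^{\kappa t}$, where $\kappa$ is a zero of $\hat K-1$ with $|\operatorname{Re}\kappa|\le a$ and $p\ge0$ is an integer less than its multiplicity.

\medskip\noindent\emph{Step 3: The zeros.} We have $\hat K(\pm(s-\frac12))=1$. By the product formulas for the cosine and for $\mathbf\Gamma$,
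\[
\frac1{\hat K(\kappa)}=\frac{P(\kappa^2)}{P((s-\frac12)^2)},\qquad P(Z)=\prod_{k\ge0}\Big(1-\frac Z{(k+\frac12)^2}\Big)\Big(1-\frac Z{(k+s+\frac12)^2}\Big).
\]
Suppose that $|\operatorname{Re}\kappa|<\frac12$ and that $Z=\kappa^2$ satisfies $P(Z)=P((s-\frac12)^2)\in(0,1]$. Then $\operatorname{Re}Z\ge0$, since otherwise every factor has modulus larger than one. Hence $0\le\operatorname{Re}Z<\frac14$ and $|\operatorname{Im}Z|<\frac12$. If $Z$ were not real, the arguments of all the factors would have the same strict sign. Their sum would have modulus at most $\pi+\sum_{k\ge1}\frac1{k(k+1)}<2\pi$, so $P(Z)$ could not be positive. Thus $Z$ is real. As $P'<0$ on $[0,\frac14)$, the only zeros are $\kappa=\pm(s-\frac12)$. They are simple, except for a double zero when $s=\frac12$.

So in $H$ we have $v=c_1+c_2x_2^{2s-1}$, or $v=c_1+c_2\log x_2$ if $s=\frac12$. For $s\le\frac12$, local boundedness gives $c_2=0$. For $s>\frac12$ and $c_2\ne0$, the function $v_0=(v-c_1)/c_2$ would be a positive solution with $m(v_0,2)=2^{2s-1}m(v_0,1)$. This contradicts \eqref{mean}.
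\end{proof}

Both lemmas will be applied to blow-up limits, in the manner of \cite{RS2}.

\begin{lemma}\label{compact}
Let $u_k,f_k,z_k,r_k$ satisfy the hypotheses of Lemma \ref{flatten}, with $M$, $\tau$ and $\theta=\theta_{z_k}$ independent of $k$. Assume that $r_k/R_{z_k}\to0$ and $r_k^{2s}\|f_k\|_\infty\to0$. Then a subsequence of $v_k=u_k(\Psi_{z_k}(r_k\,\cdot))$ converges in $L^2(H\cap B_L)$, for every $L$, to a solution $v$ of the model problem with $|v|\le C(1+|x|)^\tau$. Along it, $\int v_k\,d\mu\to\int v\,d\mu$.
\end{lemma}

\begin{proof}
We have $|v_k|\le C(1+|x|)^\tau$. Lemma \ref{flatten} with radius $Lr_k$ shows that the energy of $v_k$ in $B_L$ is bounded for large $k$, and that $\E_H(v_k,\varphi)\to0$ for every test function $\varphi$. Along a subsequence, $v_k\to v$ weakly-$*$ in $L^\infty(B_L)$ and $Dv_k\to Dv$ weakly in $L^2(Q_H\cap(B_L\times B_L),dj)$, for every $L$. The convergence is strong in $L^2(H\cap B_L)$ by the compact Sobolev embedding. The growth bound controls the tails, so we can pass to the limit in $\E_H(v_k,\varphi)$ and in $\int v_k\,d\mu$.
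\end{proof}

\begin{prop}\label{neumann}
Let $0<\beta<s$ and let $z\in\partial\Omega$ with $\theta_z=0$. If $u=Gf$ satisfies \eqref{growth} with radius $R_z$ and $\tau=\beta$, then
\[
\osc_{\Omega\cap B_r(z)}u\le CM(r/R_z)^\beta\qquad\text{for all }r>0,
\]
with $C$ independent of $z$ and $f$.
\end{prop}

\begin{proof}
Suppose not. Then there are $u_k,f_k,z_k$, with $M=1$ and $R_k=R_{z_k}$, and radii $\varrho_k$, such that $\Theta_k(\varrho_k)\to\infty$, where
\[
o_k(r):=\osc_{\Omega\cap B_r(z_k)}u_k,\qquad\Theta_k(r):=(R_k/r)^\beta o_k(r)\le2\max\{1,R_k/r\}^\beta.
\]
Choose $r_k\ge\varrho_k$ with $\Theta_k(r_k)\ge\frac12\sup_{r\ge\varrho_k}\Theta_k(r)$. Then $\Theta_k(r_k)\to\infty$, and so $r_k/R_k\to0$. Let $c_k$ be the mean of $u_k(\Psi_{z_k}(r_k\,\cdot))$ over $H\cap B_{1/2}$, and set
\[
\tilde u_k=\frac{u_k-c_k}{2o_k(r_k)}.
\]
By the choice of $r_k$, we have $|\tilde u_k|\le\max\{1,|x-z_k|/r_k\}^\beta$ in $\Omega$. The same holds in $\Sigma_1$ for large $k$, since there $|x-z_k|\ge R_k$ and $|\tilde u_k|\le(R_k/r_k)^\beta/\Theta_k(r_k)$. The datum $\tilde f_k$ of $\tilde u_k$ satisfies
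\[
r_k^{2s}\|\tilde f_k\|_\infty\le(r_k/R_k)^{2s-\beta}/\Theta_k(r_k)\to0.
\]
Finally $\sup_{\Omega\cap B_{r_k}(z_k)}|\tilde u_k|\ge1/4$. By Lemmas \ref{local}(c) and \ref{compact}, a blow-up limit $v$ satisfies $\int_{H\cap B_4}|v|\ge c$. It also has mean zero in $H\cap B_{1/2}$. This contradicts Lemma \ref{liouvilleN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_reg}]
We may assume $\|f\|_\infty\le1$. Then $|u|\le\xi_0$, and we use the averages $A$ of $\xi=\xi_0$. By \eqref{carl} and Proposition \ref{rate},
\begin{equation}\label{decay}
|u(y)|\le C|y-z|^{\gamma_z}\qquad\text{for }z\in\Gamma,\ y\in\Omega.
\end{equation}

\noindent\emph{Step 1: The H\"older estimate.} Let $x\in\Omega$, $\gamma=\gamma_{x^*}$ and $d=|x-x^*|$, and let $z\in\partial\Omega$ be nearest to $x$. We claim that for some $a\in\R$
\begin{equation}\label{claim}
|u(y)-a|\le C\max\{\delta(x),|y-z|\}^\gamma\qquad\text{for }y\in\Omega\cup\Sigma_1.
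\end{equation}
If $\delta(x)\ge c_0d/2$, this follows from \eqref{decay} at $x^*$, with $a=0$. Otherwise \eqref{near} holds, and \eqref{decay} gives $|u(y)|\le C\max\{R_z,|y-z|\}^\gamma$ in $\Omega$. There are two cases.

If $\theta_z=\pi$, then for $r\le R_z$, by \eqref{carl} and Proposition \ref{rate},
\[
\sup_{B_r(z)}|u|\le CA(z,r)\le C(r/R_z)^sR_z^\gamma\le Cr^\gamma.
\]
So \eqref{claim} holds with $a=0$.

If $\theta_z=0$, we apply Proposition \ref{neumann} with $M=CR_z^\gamma$ and $\beta=\max_{z'\in\Gamma}\gamma_{z'}$, which is less than $s$. It gives $\osc_{\Omega\cap B_r(z)}u\le Cr^\gamma$ for $r\le2R_z$. Since $|u(x)|\le CR_z^\gamma$ and $\dist(z,\Sigma_1)\ge R_z$, \eqref{claim} holds with $a=u(x)$.

By \eqref{T} and the first inequality in \eqref{moments}, the bound \eqref{claim} extends to $\R^N$, uniformly for $\gamma\in[\gamma_*,s]$. It implies \eqref{holder} at once when $|x-y|\ge\delta(x)/4$. When $|x-y|<\delta(x)/4$, we apply \eqref{interior} to $u-a$ and obtain
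\[
|u(x)-u(y)|\le C\delta(x)^{\gamma-s}|x-y|^s\le C|x-y|^\gamma.
\]
This proves \eqref{holder}, and with it the $C^{\gamma_*}$ estimate.

\medskip\noindent\emph{Step 2: The expansion.} Let now $z\in\Gamma$, $\gamma=\gamma_z$, $U=U_{\theta_z}$, $r_k=2^{-k}$ and $v_k=r_k^{-\gamma}u(\Psi_z(r_k\,\cdot))$. By \eqref{decay}, for large $k$ Lemma \ref{flatten} applies to $r_k^{-\gamma}u$ with $\tau=\gamma$ and $M=C$. Together with \eqref{mean} it gives
\[
\Big|\int v_k\,d\mu-\int v_{k-1}\,d\mu\Big|\le Cr_k^\eps.
\]
So $\int v_k\,d\mu$ has a limit, which we write as $\lambda\int U\,d\mu$. By Lemmas \ref{compact} and \ref{liouville}, every limit point of $(v_k)$ is a multiple of $U$, and hence equals $\lambda U$.

We check that the convergence is locally uniform in $\overline H$. If $x\in\Omega\cap B_{Lr_k}(z)$, then $|x^*-z|\le2Lr_k$. By \eqref{slow} and Proposition \ref{rate},
\[
r_k^{\gamma_{x^*}}\asymp A(x^*,r_k)\asymp A(z,r_k)\asymp r_k^{\gamma},
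\]
with constants depending on $L$. So \eqref{holder} bounds $v_k$ in $C^{\gamma_*}(\overline H\cap B_{L/2})$ for large $k$. Therefore $v_k\to\lambda U$ locally uniformly in $\overline H$.

For $u=\xi_0$, Lemma \ref{carleson} and Proposition \ref{rate} bound $v_k$ from below by a positive constant on each compact subset of $H$. In this case, then, $\lambda>0$, and $U$ is continuous in $\overline H$ and positive in $H$. Returning to a general $u$, we have shown that $u(\Psi_z(x))=\lambda U(x)+o(|x|^\gamma)$ for $x\in H$. Since $\Psi_z(x)=x+o(|x|)$ in adapted coordinates, and $U(x_1,|x_2|)$ is continuous and homogeneous, this is \eqref{expansion}. If $f\gneq0$, then $u\ge c_f\xi_0$ with $c_f>0$ by Theorem \ref{main_hopf}, so $\lambda>0$.
\end{proof}

\section{Parabolic Hopf lemma and regularity}

It remains to transfer the elliptic results to \eqref{probP}. The operator $\mathcal L=G^{-1}$ on $L^2(\Omega)$ is associated with the Dirichlet form
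\[
v\mapsto\min\{\E_\Omega(\tilde v,\tilde v):\ \tilde v\in E^s_{\Sigma_1},\ \tilde v=v\text{ in }\Omega\}.
\]
The solution of \eqref{probP} is $u(\cdot,t)=S(t)u_0$, where $S(t)=e^{-t\mathcal L}$. The form controls the norm of $H^s(\Omega)$. So $\mathcal L$ has compact resolvent and, by the Sobolev inequality and \cite[Theorem 2.4.2]{Da}, $S(t)$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{main_parabolic}]
The operator $\mathcal LS(t)=S(t/2)\mathcal LS(t/2)$ is bounded from $L^2$ to $L^\infty$, and $S(t)=G\mathcal LS(t)$. By Theorems \ref{main_hopf} and \ref{main_reg},
\[
\|S(t)v/\Phi\|_{L^\infty(\Omega)}+\|S(t)v\|_{C^{\gamma_*}(\overline\Omega)}\le C(t)\|v\|_{L^2(\Omega)}.
\]
By duality, $\|S(t)v\|_{L^2(\Omega)}\le C(t)\int_\Omega|v|\Phi$. Composing the two estimates at time $t/2$ gives the upper bound.

For the lower bound we use an argument of E.~B.~Davies and B.~Simon \cite{DS}. Let $\chi\ge0$ be a first eigenfunction of $\mathcal L$, with eigenvalue $\lambda_1$. It is bounded and $\chi=\lambda_1G\chi$, so $\chi\asymp\Phi$. For a compact set $K\subset\Omega$, the upper bound gives
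\[
e^{-\lambda_1t}\chi=S(t)(\chi\one_K)+S(t)(\chi\one_{\Omega\setminus K})\le C\,S(t)\one_K+C(t)\,|\Omega\setminus K|\,\Phi.
\]
Hence $S(t)\one_K\ge c(t)\Phi$ for a large enough $K=K(t)$.

By comparison of the resolvents, $S(t)$ dominates the semigroup of the Dirichlet problem in $\Omega$. The kernel of the latter is continuous and positive in $\Omega\times\Omega$ \cite{CS}. Thus $S(t)v\ge c(t)\one_K\int_Kv$ for $v\ge0$. For $u_0\ge0$ we conclude that
\begin{align*}
S(3t)u_0&\ge c(t)\Big(\int_KS(t)u_0\Big)S(t)\one_K\\
&=c(t)\Big(\int_\Omega u_0\,S(t)\one_K\Big)S(t)\one_K\ge c(t)\Big(\int_\Omega u_0\Phi\Big)\Phi.\qedhere
\end{align*}
\end{proof}

\end{document}
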